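\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[linktocpage,breaklinks]{hyperref}

\newtheorem*{theoremA}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sql}{\operatorname{sql}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\GP}[2]{\langle\,#1\,\Vert\,#2\,\rangle}

\begin{document}

\title[Simple groups of infinite square width: a short proof]
{A short construction of simple groups\\
of infinite square width and vanishing\\
stable commutator length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Muranov's theorem that some $2$-generated simple
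group has infinite commutator and square widths although none of its
conjugation-invariant norms is stably unbounded. The assertions about
dimension, approximation by hyperbolic groups, and decidability are all
retained. The group is presented on an infinite alphabet so that the relevant
pieces have uniformly bounded length. The necessary estimate then follows from
two applications of Euler's formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a new proof of the main theorem of Alexey Muranov's paper
\cite{Mu10}, where a small-cancellation construction was used to obtain a
simple group with unbounded, but stably bounded, commutator length. It is shown
here that most of the analysis of diagrams in that paper becomes unnecessary
once suitable redundant generators are added to the presentation.

\begin{definition}
Let $G$ be a group. For $g\in[G,G]$, the \emph{commutator length} $\cl_G(g)$ is
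the least number of commutators with product $g$. For $g$ in the subgroup
generated by all squares, the \emph{square length} $\sql_G(g)$ is the least
number of squares with product $g$. The suprema of these functions are the
\emph{commutator width} and the \emph{square width} of $G$. The \emph{stable
commutator length} of $g\in[G,G]$ is $\lim_{n\to\infty}\cl_G(g^n)/n$.
\end{definition}

Commutator width is usually shown to be infinite by means of a homogeneous
quasi-morphism. Jean Barge and \'Etienne Ghys \cite{BG} did this for certain
simple groups of diffeomorphisms, and Pierre-Emmanuel Caprace and Koji Fujiwara
\cite{CF} did it for certain finitely presented simple groups. Such a
quasi-morphism forces stable commutator length to be positive somewhere, see
Christophe Bavard \cite{Ba}. The first finitely generated simple groups of
infinite commutator width were obtained in \cite{Mu07} without quasi-morphisms,
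by the method of diagrams with selection from \cite{Mu05}.

\begin{definition}
A \emph{conjugation-invariant norm} on $G$ is a function
$\nu\colon G\to[0,\infty)$ that is constant on conjugacy classes, vanishes
exactly at $1$, and satisfies $\nu(g^{-1})=\nu(g)$ and
$\nu(gh)\le\nu(g)+\nu(h)$. It is \emph{stably unbounded} if
$\lim_{n\to\infty}\nu(g^n)/n>0$ for some $g\in G$.
\end{definition}

Dmitri Burago, Sergei Ivanov, and Leonid Polterovich \cite{BIP} asked whether a
group without stably unbounded norms can carry a norm that is unbounded on a
cyclic subgroup. The following theorem shows that it can.

\begin{theoremA}[Muranov \cite{Mu10}]
Some torsion-free simple group $G$ with two generators $a,b$ has all of the
following properties\textup:
\begin{enumerate}
\item the subgroup $H=\langle a^2,b^2\rangle$ is free with basis $a^2,b^2$, and
$\cl_G(h^n)\to\infty$ as $n\to\infty$ for each $h\in H\setminus\{1\}$\textup;
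\item the function $\sql_G$ is unbounded on $H$\textup;
\item no conjugation-invariant norm on $G$ is stably unbounded\textup;
\item $G$ is the direct limit of a sequence of hyperbolic groups and
epimorphisms\textup;
\item $G$ has cohomological dimension $2$ and geometric dimension $2$\textup;
\item the word and conjugacy problems in $G$ are decidable.
\end{enumerate}
In particular, both widths of $G$ are infinite, while its stable commutator
length is identically zero.
\end{theoremA}

The closest later work is that of R\'emi Coulon, Francesco Fournier-Facio, and
Meng-Che Ho \cite{CFH}. Using geometric small cancellation and the Rips--Sela
theory of actions on $\mathbb R$-trees, they obtain simple groups with
properties (3) and (4) whose positive theory is that of a non-abelian free
group, so that both widths are infinite. Those groups have no free subgroups of
rank $2$. Relations like Muranov's are also used in \cite{FF} to make stable
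lengths vanish in residually finite groups.

As in \cite{Mu10}, each essential relation below says that one word is a
product of conjugates of another. In \cite{Mu10} the conjugating words are
written in $a$ and $b$, so their common subwords (\emph{pieces}) become
arbitrarily long. Counting the arcs of a diagram then does not bound their
total length. The arcs have to be allotted to individual faces by Hall's
marriage lemma, and this requires control of all subdiagrams. Here the
conjugating words are written in new letters, each of which abbreviates a word
in the two preceding letters. All pieces that matter then have length at most
$600$, and a global count is enough. Two smaller changes also help. A relation
is omitted whenever the \emph{square} of the conjugated word is already
trivial, which removes asphericity and torsion from the induction. Pictures are
used instead of van Kampen diagrams, so that cancellation never changes the
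surface.

Several ideas are taken from \cite{Mu07,Mu10}: the form of the essential
relators, the omission of some of them, the selection of parts of relators, the
separate count of contacts between copies of one conjugator, and the use of
self-overlaps of words in $a^2,b^2$. For free groups, such a use of surfaces is
due to Marc Culler \cite{Cu}. Counting by Euler's formula is classical
\cite[Chapter~V]{LS}, and Lemma~\ref{lem:second} is a count of the kind used
for relative presentations in \cite{BP}. Words like $xyxy^2\dotsm xy^m$ are
familiar from \cite{Ri}, and small-cancellation words made of pairwise distinct
letters of an infinite alphabet appear in \cite{Os}. No result of these papers
is assumed. Besides elementary topology and group theory, the proof uses only
three standard theorems, which are stated in Section~\ref{sec:proof}.

\section{The presentation}

Words are not assumed to be reduced, and $\abs{w}$ is the length of $w$ as
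written. Put
$$
p=600,\qquad M=72p=43200,\qquad W_m(x,y)=xy\,xy^2\dotsm xy^m.
$$

Fix a recursive sequence $(w_n,g_n)_{n\ge1}$ of pairs of non-empty group words
over $\{a,b\}$ in which every such pair appears for infinitely many odd $n$ and
for infinitely many even $n$. Let
$$
k_n=M\bigl(\abs{w_1}+\dots+\abs{w_n}\bigr),\qquad
c_n=\begin{cases}
g_n&\text{if $n$ is odd,}\\
g_n^{nk_n}&\text{if $n$ is even.}
\end{cases}
$$
The alphabet $X$ consists of the letters $x_0=a$, $x_1=b$, $x_2,x_3,\dotsc$ and
the letters $t_{n,j}$ with $n\ge1$ and $1\le j\le k_n$. The \emph{essential
relators} will be chosen among the words
$$
r_n=t_{n,1}w_nt_{n,1}^{-1}\;t_{n,2}w_nt_{n,2}^{-1}\dotsm
t_{n,k_n}w_nt_{n,k_n}^{-1}\;c_n^{-1}.
$$
Note that $(k_n)$ is increasing and that $\abs{r_n}>k_n\ge n+7$.

To every letter $y\in X\setminus\{a,b\}$ assign a positive word $u(y)$ as
follows. First,
$$
u(x_{i+2})=W_{300}(x_i,x_{i+1})\qquad(i\ge0).
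$$
This word has length $45450$. Second, cut the infinite word $x_0x_1x_2\dotsm$
into consecutive blocks $u(t_{n,j})$, in the lexicographic order of $(n,j)$, so
that
$$
\abs{u(t_{n,j})}=M\abs{r_n}.
$$
Thus $\abs{u(y)}\ge M$ for all $y$. The word $y^{-1}u(y)$ is called the
\emph{abbreviation relator} of $y$. Let $\mathcal A$ be the set of these
relators. They merely define the new letters one after another, so
$G_0=\GP{X}{\mathcal A}$ is the free group on $a,b$.

Define a set $I$ of positive integers and groups $G_1,G_2,\dotsc$ inductively:
$$
n\in I\iff w_n^2\ne1\text{ in }G_{n-1},\qquad
G_n=\GP{X}{\mathcal A,\ r_i\ (i\in I,\ i\le n)}.
$$
From now on $G$ is the group given by the presentation
$$
\mathcal P=\GP{X}{\mathcal A,\ r_n\ (n\in I)}.
$$
It is generated by $a$ and $b$, and it is the direct limit of the epimorphisms
$G_0\to G_1\to\dotsb$.

\begin{proposition}\label{prop:simple}
If $G$ is nontrivial and torsion-free, then it is simple and has no stably
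unbounded conjugation-invariant norm.
\end{proposition}

\begin{proof}
Let $w,g$ be non-empty words over $\{a,b\}$ with $w\ne1$ in $G$. Then $w^2\ne1$
in $G$, so every $n$ with $(w_n,g_n)=(w,g)$ lies in $I$. An odd such $n$ shows
that $g$ is in the normal closure of $w$. For every norm $\nu$, the even ones
give $\nu(g^{nk_n})/(nk_n)\le\nu(w)/n$ with $n$ arbitrarily large.
\end{proof}

Call a word \emph{even} if it is a non-empty reduced concatenation of copies of
$a^{\pm2}$ and $b^{\pm2}$.

\begin{lemma}\label{lem:pieces}
Let $s$ be a subword of some $u(y)$ with $\abs{s}>p$. Then $s$ has only one
occurrence in all the words $u(y)$ together, and $s$ is not a subword of an
even word.
\end{lemma}

\begin{proof}
If $s$ lies in a block $u(t_{n,j})$, then it involves at least three different
letters, so it occurs in no $u(x_i)$ and in no even word. It occurs only once
in the blocks because each letter does.

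Let $s$ lie in $u(x_{i+2})$. A subword of $u(x_{i+2})$ containing $x_i$ at most
once has length at most $299+1+300=p$. So $s$ contains $x_ix_{i+1}^jx_i$ for
some $j\ge1$, and this word occurs only once in all the $u(y)$ together. Since
$\abs{s}>302$, some $x_i$ in $s$ is neither its first nor its last letter.
Hence $s$ contains $x_{i+1}x_ix_{i+1}$, which no even word does.
\end{proof}

\section{Graphs and pictures}

This section recalls standard material; compare \cite{Ro,BP}. Surfaces are
compact and connected, but need not be orientable.

\subsection{Graphs on surfaces}

A \emph{graph} on a closed surface $S$ consists of finitely many disjoint
closed discs, its \emph{vertices}, and finitely many disjoint arcs, its
\emph{edges}, which meet the vertices exactly in their ends. The ends of the
edges cut the boundaries of the vertices into \emph{corners}. The components of
the complement of the graph are its \emph{regions}. A walk around a disc region
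passes alternately along corners and sides of edges, unless it just circles an
isolated vertex. A region is \emph{small} if it is an open disc with at most
two sides.

\begin{lemma}\label{lem:euler}
If a non-empty graph on $S$ has $V$ vertices, $E$ edges, and $\sigma$ small
regions, then $E\le3\bigl(V+\sigma-\chi(S)\bigr)$.
\end{lemma}

\begin{proof}
Let $F$ be the number of disc regions. All other regions have non-positive
Euler characteristic, so $\chi(S)\le V-E+F$. Counting sides gives
$3(F-\sigma)\le2E$. Eliminate $F$.
\end{proof}

\subsection{Pictures}

Consider $\mathcal P$ or one of its subpresentations, and let $K$ be its
presentation complex. Let $\Sigma$ be a surface, and let $S$ be the closed
surface obtained by capping each boundary circle of $\Sigma$ with a disc.

\begin{definition}
A \emph{picture} on $\Sigma$ is a graph on $S$ with the following structure.
Its vertices are the caps, called \emph{outer}, and some other discs, called
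\emph{inner}. Each edge has a transverse orientation and is labelled by a
generator. The boundary of each vertex has a \emph{reading direction} and a
starting point inside a corner. The \emph{label} of a vertex is the word
obtained by going around it and writing $y$ or $y^{-1}$ on crossing an edge
labelled $y$ positively or negatively. Inner labels must be relators, and outer
labels must be non-empty words over $\{a,b\}$.

The \emph{area} of a picture is the total length of its inner labels. A picture
is \emph{reduced} if no edge has both its ends at the same position of the same
relator.
\end{definition}

Prescribe a starting point, a direction, and an outer label for each boundary
circle of $\Sigma$. Call a map $\Sigma\to K$ \emph{admissible} if it sends
these circles to the loops spelled by their labels. A picture with these outer
labels yields an admissible map: thicken each edge to a strip and send it
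across the corresponding $1$-cell, send the inner vertices onto $2$-cells, and
send everything else to the base point. The converse is van Kampen's lemma in
the following form.

\begin{lemma}\label{lem:pictures}
For every admissible map there is a reduced picture with the prescribed outer
labels such that, after a homotopy relative to $\partial\Sigma$, the map sends
the complement of the inner vertices to the $1$-skeleton $K^1$.
\end{lemma}

\begin{proof}
Make the map transverse to the centres of the $2$-cells and push radially away
from the centres. It becomes the characteristic map of a $2$-cell on each of
finitely many disjoint discs, and it sends the rest of $\Sigma$ to $K^1$.
Choose such a representative of the homotopy class with the fewest discs. On
the rest of $\Sigma$, make it transverse to the midpoints of the $1$-cells.
Their preimage consists of labelled, transversely oriented arcs and circles.
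The discs, the caps, and the arcs form a picture; the circles are ignored.

Suppose an edge has both ends at the same position of the same relator. It then
joins two different discs, whose union with a thin strip along the edge is a
disc $D$. On $D$ the map factors through the characteristic map of one
$2$-cell, and $\partial D$ runs along an arc of the boundary of that cell and
back. So $D$ can be pushed into $K^1$ relative to $\partial D$, contrary to
minimality.
\end{proof}

The usual presentations of the fundamental groups of surfaces now give the
following dictionary. In each item the picture may be taken to be reduced.
\begin{enumerate}
\item A word $w$ is trivial in $\pi_1K$ if and only if it is the outer label of
a picture on a disc. In this case $w$ is freely equal to a product of
conjugates of relators and their inverses, one for each inner vertex.
\item Two words are conjugate in $\pi_1K$ if and only if they are the outer
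labels, read in parallel directions, of a picture on an annulus.
\item If $w$ is a product of $q\ge1$ commutators in $\pi_1K$, then it is the
only outer label of a picture on an orientable surface with $\chi=1-2q$.
\item If $w$ is a product of $q\ge1$ squares in $\pi_1K$, then it is the only
outer label of a picture on a surface with $\chi=1-q$.
\end{enumerate}

\section{Technical lemmas}

Throughout this section $\Delta$ is a reduced picture over $\mathcal P$ on a
surface $\Sigma$. Its edges will be grouped into bundles of parallel edges, and
the aim is to bound the number of bundles.

\begin{definition}
A corner of $\Delta$ is \emph{selected} in the following two cases only:
\begin{enumerate}
\item it lies between two consecutive letters of $u(y)$ at a vertex labelled
$y^{-1}u(y)$;
\item it lies at an outer vertex with an even label and does not contain the
starting point.
\end{enumerate}
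A region is \emph{thin} if it is a disc with exactly two corners, both
selected. The \emph{bundles} are the classes of the equivalence relation on
edges generated by bordering a common thin region.
\end{definition}

Every vertex has an unselected corner, so a row of edges separated by thin
regions cannot close up into a cycle. A bundle with its thin regions is
therefore a strip of parallel edges. Its two ends spell subwords of vertex
labels, and these subwords are equal or mutually inverse.

Let $A$ be the area of $\Delta$, let $B$ be the number of bundles, let $U$ be
the number of unselected corners, and let $\beta$ be the number of unselected
corners at outer vertices. Put
$$
d=\max\{0,-3\chi(\Sigma)\}.
$$

\begin{lemma}\label{lem:bundles}
A bundle with an end at an inner vertex has at most $p$ edges. Consequently
$A\le2pB$.
\end{lemma}

\begin{proof}
Suppose the bundle has more than one edge. Then its end at the inner vertex
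spells a subword $s$ of some $u(y)$, and its other end spells $s^{\pm1}$ in an
even word or in some $u(y')$. In the first case $s$ is a subword of an even
word, as inverses of even words are even. In the second case the sign is $+$
because $u(y)$ and $u(y')$ are positive, and the two occurrences of $s$ differ
because $\Delta$ is reduced. In both cases $\abs{s}\le p$ by
Lemma~\ref{lem:pieces}.
\end{proof}

\begin{lemma}[First Estimating Lemma]\label{lem:first}
$B\le6U+d$.
\end{lemma}

\begin{proof}
Assume that $\Delta$ is non-empty, and collapse each bundle to one edge. The
resulting graph has $B$ edges and at most $U$ vertices, none of them isolated.
Its regions are the regions of $\Delta$ that are not thin, with the same
corners.

Each of its small regions has an unselected corner. For a region with two
corners this holds because it is not thin. If a disc region has one corner,
then that corner lies between mutually inverse letters, whereas selected
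corners lie inside reduced words. So there are at most $U$ small regions. Apply
Lemma~\ref{lem:euler}, noting that $\chi(S)\ge\chi(\Sigma)$.
\end{proof}

All corners at vertices labelled $r_n$ are unselected. The next lemma shows
that such vertices are accompanied by about as many vertices with much longer
labels. For $n\in I$, let $V_n$ be the number of vertices labelled $r_n$, and
let $f_n$ be the number of vertices labelled by the abbreviation relators of
$t_{n,1},\dots,t_{n,k_n}$.

\begin{lemma}[Second Estimating Lemma]\label{lem:second}
Let $n\in I$. Suppose that no reduced picture on a disc with fewer inner
vertices than $\Delta$ has outer label $w_n$ or $w_n^2$. Then
$$
V_n\le f_n+\max\{0,d-n\}.
$$
\end{lemma}

\begin{proof}
Assume $V_n\ge1$, and write $t_j$ for $t_{n,j}$, with $j$ taken modulo $k_n$.
Let $\Gamma$ be the graph on $S$ formed by the vertices labelled $r_n$ and by
those edges with a label $t_j$ that have both ends at these vertices. Call an
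edge with a label $t_j$ \emph{loose} if it has exactly one end at these
vertices. If there are $\ell$ loose edges, then $\Gamma$ has $k_nV_n-\ell/2$
edges. Apart from $r_n$, the only vertex label that can involve $t_j$ is the
abbreviation relator of $t_j$, which involves it once. Hence $\ell\le f_n$.

Every small region of $\Gamma$ contains a loose edge or an outer vertex. To see
this, suppose that a small region $Q$ contains neither. Then $Q$ is not bounded
by an isolated vertex, and each of its corners joins two cyclically consecutive
$t$-letters of $r_n$. In the reading direction, such a corner goes either from
$t_j$ to $t_j^{-1}$ or from $t_j^{-1}$ to $t_{j+1}$.

Since $\Delta$ is reduced, each edge of $\Gamma$ is read as some $t_j$ at one
end and as $t_j^{-1}$ at the other. So the side of the edge that comes first at
one end comes second at the other. Thus a walk around $Q$ that arrives at
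$t_j^{\pm1}$ in the reading direction runs along the edge and then leaves
$t_j^{\mp1}$, again in the reading direction. There are two possibilities.
\begin{enumerate}
\item The successive corners go from $t_j^{-1}$ to $t_{j+1}$, from
$t_{j+1}^{-1}$ to $t_{j+2}$, and so on. Their number is then a multiple of
$k_n$, so $Q$ is not small.
\item All corners go from $t_j$ to $t_j^{-1}$ and spell $w_n$. The part of
$\Delta$ in $Q$ is then a reduced picture on a disc with outer label $w_n$ or
$w_n^2$. It has fewer inner vertices than $\Delta$, since it contains no vertex
of $\Gamma$.
\end{enumerate}
Both are excluded, which proves the claim.

There are $\chi(S)-\chi(\Sigma)$ outer vertices, so $\Gamma$ has at most
$\ell+\chi(S)-\chi(\Sigma)$ small regions. By Lemma~\ref{lem:euler},
$$
k_nV_n-\ell/2\le3V_n+3\ell+d.
$$
As $k_n\ge n+7$, it follows that $4V_n+n\le(k_n-3)V_n\le4f_n+d$.
\end{proof}

\begin{lemma}[Inductive Lemma]\label{lem:main}
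There is a function $C$ with $C(0)=0$ such that every reduced picture over
$\mathcal P$ satisfies
$$
B\le12\beta+C(d).
$$
\end{lemma}

\begin{proof}
Put $\rho(d)=d\sum_{1\le n<d}\abs{r_n}$ and $C(d)=12\rho(d)+2d$. Assume that
the inequality holds for all reduced pictures with fewer inner vertices than
$\Delta$.

Suppose one of these is a picture on a disc with outer label $w_n$ or $w_n^2$,
where $n\in I$. It has at most $24\abs{w_n}$ bundles, so its area is at most
$48p\abs{w_n}<k_n$ by Lemma~\ref{lem:bundles}. It therefore has no vertex
labelled $r_i$ with $i\ge n$. Hence $w_n^2=1$ in $G_{n-1}$, which contradicts
$n\in I$. So Lemma~\ref{lem:second} applies to $\Delta$ for every $n\in I$.

Each vertex counted by $f_n$ contributes more than $M\abs{r_n}$ to $A$. Hence
the number of corners at vertices labelled by essential relators is
$$
\sum_{n\in I}V_n\abs{r_n}\le\sum_{n\in I}f_n\abs{r_n}+\rho(d)
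\le\frac AM+\rho(d).
$$
There are at most $A/M$ other inner vertices, and each has exactly two
unselected corners. Thus $U\le3A/M+\rho(d)+\beta$. By Lemma~\ref{lem:bundles},
$3A/M\le6pB/M=B/12$. Lemma~\ref{lem:first} now gives
$$
B\le\frac B2+6\rho(d)+6\beta+d,
$$
which is the required inequality.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\Delta$ be a reduced picture over $\mathcal P$ on $\Sigma$.
\begin{enumerate}
\item If $\Sigma$ is a sphere, a disc, or an annulus, then the area of $\Delta$
is at most $24p$ times the total length of its outer labels.
\item Suppose that $\Delta$ has just one outer vertex, that its label $h$ is
even, and that each bundle with both ends at this vertex has at most $L$ edges.
Then $\abs{h}\le2\bigl(12+C(d)\bigr)\max\{p,L\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Lemmas \ref{lem:bundles} and \ref{lem:main}. In (1), $d=0$ and $\beta$
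is at most the total length of the outer labels. In (2), $\beta=1$ and every
bundle has at most $\max\{p,L\}$ edges.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The following standard theorems will be used.
\begin{itemize}
\item A group of finite cohomological dimension is torsion-free
\cite[Corollary~VIII.2.5]{Br}.
\item A finitely generated group of cohomological dimension at most $1$ is free
\cite{St}.
\item A finite presentation satisfying a linear isoperimetric inequality
defines a hyperbolic group \cite[Section~2]{ABC}.
\end{itemize}

\begin{proposition}\label{prop:aspherical}
The group $G$ has geometric dimension at most $2$ and is torsion-free.
\end{proposition}

\begin{proof}
Let $K$ be the complex of $\mathcal P$. By Corollary~\ref{cor:main}(1), a
reduced picture on a sphere has no vertices. By Lemma~\ref{lem:pictures}, every
map of a sphere to $K$ is therefore homotopic to a map into the graph $K^1$. So
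$\pi_2K=0$. Since $K$ is $2$-dimensional, its universal cover is contractible.
In particular, the cohomological dimension of $G$ is at most $2$, and $G$ has
no torsion.
\end{proof}

For $n\ge0$, let $X_n$ consist of the letters $t_{i,j}$ with $i\le n$ and the
letters $x_0,\dots,x_l$, where $l\ge1$ is least such that these include all
letters of the blocks $u(t_{i,j})$ with $i\le n$. Let $\mathcal P_n$ be the
finite subpresentation of $\mathcal P$ on $X_n$ whose relators are the
abbreviation relators of the letters of $X_n\setminus\{a,b\}$ and the $r_i$
with $i\in I$, $i\le n$. It presents $G_n$, because the remaining letters can
be adjoined one at a time by Tietze transformations. A reduced picture over
$\mathcal P_n$ is also a reduced picture over $\mathcal P$.

\begin{proposition}\label{prop:hyperbolic}
Each $G_n$ is hyperbolic.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:main}(1), a word $w$ over $\{a,b\}$ that is trivial in
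$G_n$ is a product of at most $24p\abs{w}$ conjugates of relators of
$\mathcal P_n$ and their inverses. Since $X_n$ is finite, any word over $X_n$
can be rewritten over $\{a,b\}$ using a bounded number of relators per letter,
and its length grows by at most a bounded factor. So $\mathcal P_n$ satisfies a
linear isoperimetric inequality.
\end{proof}

\begin{proposition}\label{prop:cl}
Let $h$ be an even word and let $q\ge1$. Then $h^m$ is a product of $q$
commutators in $G$ for only finitely many $m\ge1$. In particular, $h\ne1$ in
$G$, so $H$ is free with basis $a^2,b^2$.
\end{proposition}

\begin{proof}
After conjugation by a word in $a^2,b^2$, the word $h$ may be assumed
cyclically reduced, so that $h^m$ is even. Suppose $h^m$ is a product of $q$
commutators. Then it is the outer label of a reduced picture on an orientable
surface with $d=6q-3$.

By orientability, a bundle with both ends at the outer vertex spells mutually
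inverse subwords of $h^m$. If it had $\abs{h}$ or more edges, some cyclic shift
of $h$ would be a cyclic shift of $h^{-1}$. This is impossible, since in a free
group only $1$ is conjugate to its inverse. By Corollary~\ref{cor:main}(2),
$$
m\abs{h}\le2\bigl(12+C(6q-3)\bigr)\max\{p,\abs{h}\},
$$
which bounds $m$.
\end{proof}

\begin{proposition}\label{prop:sql}
The square length in $G$ of $h_m=W_m(a^2,b^2)\in H$ tends to infinity with $m$.
\end{proposition}

\begin{proof}
The word $h_m$ is even and positive, and $\abs{h_m}=m^2+3m$. Suppose it is a
product of $q\ge1$ squares. Then it is the outer label of a reduced picture
with $d=3q-3$.

By positivity, a bundle with both ends at the outer vertex spells two different
occurrences of one word $s$ in $h_m$. No word $ab^{2j}a$ with $j\ge1$ occurs
twice in $h_m$. So $s$ is a subword of $b^{2j-2}a^2b^{2j}$ for some $j\le m$,
and $\abs{s}\le4m$. By Corollary~\ref{cor:main}(2),
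$$
m^2+3m\le2\bigl(12+C(3q-3)\bigr)\max\{p,4m\},
$$
which bounds $m$ in terms of $q$.
\end{proof}

\begin{proposition}\label{prop:decidable}
The set $I$ is recursive, and the word and conjugacy problems in $G$ are
decidable.
\end{proposition}

\begin{proof}
Let $v,v'$ be non-empty words over $\{a,b\}$, and put
$N=24p(\abs{v}+\abs{v'})$. The case $v'=aa^{-1}$ of the conjugacy problem is
the word problem.

By Corollary~\ref{cor:main}(1), $v$ and $v'$ are conjugate in $G_n$ if and only
if they are the outer labels, read in parallel directions, of a picture over
$\mathcal P_n$ on an annulus with area at most $N$. Such a picture is a graph
on the sphere with at most $N+2$ vertices and at most $N$ edges, labelled from
the finite set $X_n$. There are finitely many of these up to homeomorphism, and
they can be listed. So conjugacy in $G_n$ is decidable, uniformly in $n$, once
$I\cap\{1,\dots,n\}$ is known. In particular, one can then decide whether
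$n+1\in I$. Hence $I$ is recursive.

If $v$ and $v'$ are conjugate in $G$, then a reduced picture showing this has
area at most $N$. It has no vertex labelled $r_i$ with $i>N$, because
$\abs{r_i}>i$. So $v$ and $v'$ are conjugate in $G$ if and only if they are
conjugate in $G_N$, and this can be decided.
\end{proof}

By Propositions \ref{prop:aspherical} and \ref{prop:cl}, the group $G$ is
torsion-free and non-abelian. By Proposition~\ref{prop:simple}, it is simple
and has property (3) of the main theorem. It is therefore perfect, so $\cl_G$
is defined on all of $G$, and Propositions \ref{prop:cl}, \ref{prop:sql},
\ref{prop:hyperbolic}, and \ref{prop:decidable} give (1), (2), (4), and (6),
respectively. Finally, a nontrivial perfect group is not free, so the
cohomological dimension of $G$ is at least $2$. Together with
Proposition~\ref{prop:aspherical}, this gives (5) and completes the proof.

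\end{document}
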